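\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{nosep}

\newcommand{\N}{\mathcal N}
\newcommand{\UL}{\mathcal U_L}
\newcommand{\UC}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Thin sets and neutral squares in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05; Secondary 54E15, 03E02, 43A15}
\keywords{Thin set, neutral set, SIN group, functionally balanced group,
Itzkowitz problem, uniformly discrete set}

\begin{document}

\begin{abstract}
We prove that a symmetric subset $A$ of an arbitrary topological group $G$
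is thin if and only if every subset of $A^2$ is neutral. The case $A=G$ is
the recent solution of the Itzkowitz problem by Peng, Xie and Yang.
Countable examples show that $A^2$ cannot be replaced by $A$ and that
symmetry cannot be omitted. As applications, we characterize thin
subgroups and almost balanced groups, and we show that in a non-SIN group
the left uniformly continuous bounded functions, modulo the two-sided
ones, contain $\ell_\infty(\kappa)$ isometrically whenever the group has a
uniformly discrete subset of infinite cardinality $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Hausdorff topological group, and let $\N$ be the filter of
neighbourhoods of its identity $e$. The left uniformity of $G$ compares
two points $x,y$ through $x^{-1}y$, and the right uniformity compares them
through $xy^{-1}$. The group is \emph{SIN} when the two agree. It is
\emph{FSIN} when left uniform continuity implies right uniform continuity
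for bounded real functions. The Itzkowitz problem asked whether FSIN groups
are SIN. Early positive answers covered locally compact groups
\cite{Itz,Mil}, almost metrizable groups \cite{Pro}, locally connected
groups \cite{MNP}, locally precompact groups \cite{BT04} and groups of
finite exponent \cite{BB}; see \cite{BT07} for a survey.

Both properties can be expressed through subsets. We call $A\subseteq G$
\emph{thin} if for each $V\in\N$ some $U\in\N$ satisfies
\[
 Ua\subseteq aV\qquad(a\in A),
\]
and \emph{neutral} if for each $V\in\N$ some $U\in\N$ satisfies
$UA\subseteq AV$. These are the right thin sets of \cite{PXY1} and the
left neutral sets of \cite{PXY2}. A group is SIN exactly when it is thin
in itself. By the Protasov--Saryev criterion \cite[Theorem~2.2]{BT04}, it
is FSIN exactly when all its subsets are neutral.

Peng, Xie and Yang showed in \cite[Theorem~1.1]{PXY1} that countable left
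uniformly discrete subsets of FSIN groups are thin. Soon afterwards they
settled the problem: every FSIN group is SIN \cite[Theorem~1.3]{PXY2}. In
both theorems the hypothesis concerns the whole group, and the proofs test
neutrality on sets obtained by attaching auxiliary points, taken from a
small identity neighbourhood, to the set under study. Neither theorem says
which subsets of a non-SIN group are thin. This suggests a local form of
the problem.

\begin{question}\label{q:local}
In an arbitrary topological group, can the thinness of a set $A$ be
recognized from the neutrality of sets built from $A$ alone?
\end{question}

Our main result shows that, for symmetric sets, one multiplication is
enough. We write $A^2=\{ab:a,b\in A\}$.

\begin{theorem}\label{thm:main}
Let $G$ be a Hausdorff topological group and let $A=A^{-1}\subseteq G$.
The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
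\item $A$ is thin;
\item every bounded left uniformly continuous $f:G\to\mathbb R$ satisfies
\[
 \lim_{u\to e}\ \sup_{x\in A^2}|f(ux)-f(x)|=0;
\]
\item every left uniformly discrete subset of $A^2$ is neutral.
\end{enumerate}
\end{theorem}

For $A=G$, the implication (ii)$\Rightarrow$(i) is the theorem of
\cite{PXY2}, which contains that of \cite{PXY1}. Our proof uses neither
theorem, and it does not need the locally precompact case. For a set $A$
which is not symmetric, Theorem~\ref{thm:main} applied to $A\cup A^{-1}$
determines when both $A$ and $A^{-1}$ are thin. The square and the symmetry
are both necessary.

\begin{theorem}\label{thm:sharp}
There are countable Hausdorff topological groups containing, respectively,
\begin{enumerate}[label=\textup{(\roman*)}]
\item a symmetric set which is not thin, although all its subsets are
neutral;
\item a set $A$ which is not thin, although all subsets of $A^2$ are
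neutral.
\end{enumerate}
\end{theorem}

Section~\ref{sec:app} contains the applications, and
Section~\ref{sec:sharp} the two examples. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}. We take two ideas from \cite{PXY1,PXY2}: small
left translations permute a neutral uniformly discrete set, and its points
can be told apart by attaching different subsets to them. Since $A^2$ may
contain no point near $e$ other than $e$ itself, their supply of labels is
not available. We obtain labels by encoding a rigid bipartite graph in the
quotients $x^{-1}y$, with the help of the Erd\H os--Rado theorem. The use
of rigid graphs of Cayley type is in the spirit of Babai's work \cite{Bab}.

\subsection{Terminology and standard facts}

For $O\in\N$, a set $B$ is \emph{$O$-disjoint} if $bO\cap b'O=\varnothing$
for distinct $b,b'\in B$. It is \emph{left uniformly discrete} if it is
$O$-disjoint for some $O$. Left and right translates of such a set are
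again left uniformly discrete. For $V\in\N$, we say that $A$ is
\emph{$V$-thin} if some $U\in\N$ satisfies $Ua\subseteq aV$ for all
$a\in A$.

The letter $d$ always denotes a continuous left-invariant pseudometric on
$G$, and $\Delta_r=\{g:d(e,g)<r\}$. Given $V\in\N$ and $r>0$, one can
choose $d$ with $\Delta_r\subseteq V$ \cite[Theorem~3.3.9]{AT}. A set is
\emph{$r$-separated} if its distinct points are at distance at least $r$.
Our counting arguments rest on the fact that a point is at distance less
than $r$ from at most one point of a $2r$-separated set.

We need one consequence of the finite Ramsey theorem and of the
Erd\H os--Rado theorem \cite[Theorem~9.6]{Jech}.

\begin{theorem}[Ramsey, Erd\H os--Rado]\label{thm:ER}
Let $\kappa$ be $\omega$ or an uncountable strong limit cardinal, and let
$n\in\{2,3\}$. For every ordinal $\alpha<\kappa$ and every cardinal
$\nu<\kappa$ there is a cardinal $\theta<\kappa$ such that each colouring
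of the $n$-element subsets of $\theta$ with $\nu$ colours has a homogeneous
set of order type $\alpha$.
\end{theorem}

The following facts are well known; compare \cite[Lemma~2]{Her}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Finite sets are thin, and thin sets are neutral. Subsets and products
of thin sets are thin. Translates and finite unions of neutral sets are
neutral.
\item If $O\in\N$ is symmetric and $B$ is $O$-thin, then $BO^2$ is
$O^5$-thin.
\item If all left uniformly discrete subsets of $A$ are thin, then $A$ is
thin. If they are all neutral, then every subset of $A$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows directly from the definitions. For (ii), if
$Ub\subseteq bO$ and $a\in bO^2$, then $Ua\subseteq bO^3\subseteq aO^5$.
For (iii), let $C\subseteq A$, let $O\in\N$ be symmetric, and let $B$ be a
maximal $O$-disjoint subset of $C$. Then $C\subseteq BO^2$. The first
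assertion follows from (ii), and the second holds because
$UB\subseteq BO$ implies $UC\subseteq CO^3$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:app}

We begin with three strengthenings of the equality of the classes FSIN and
SIN.

\begin{corollary}\label{cor:sub}
A subgroup $H$ of $G$ is thin in $G$ if and only if every subset of $H$ is
neutral in $G$.
\end{corollary}

\begin{proof}
Take $A=H$ in Theorem~\ref{thm:main}.
\end{proof}

Applying \cite{PXY2} to $H$ would show only that $H$ is SIN in its own
topology, which gives no information when $H$ is discrete.

\begin{corollary}\label{cor:card}
Let $\kappa$ be an infinite cardinal. All subsets of $G$ of cardinality at
most $\kappa$ are thin if and only if they are all neutral.
\end{corollary}

\begin{proof}
Such a subset generates a subgroup of cardinality at most $\kappa$, to
which Corollary~\ref{cor:sub} applies.
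\end{proof}

A group with a thin identity neighbourhood is called \emph{almost
balanced}, or ASIN.

\begin{corollary}\label{cor:local}
The group $G$ is ASIN if and only if it has an identity neighbourhood all
of whose left uniformly discrete subsets are neutral.
\end{corollary}

\begin{proof}
If $W$ is such a neighbourhood, apply Theorem~\ref{thm:main} to a symmetric
$A\in\N$ with $A^2\subseteq W$. The converse is
Lemma~\ref{lem:basic}(i).
\end{proof}

Let $\UL(G)$ be the Banach space of bounded left uniformly continuous real
functions on $G$, and let $\UC(G)$ be the subspace of those which are also
right uniformly continuous. Hansel and Troallic \cite{HT} proved that
$\UL(G)/\UC(G)$ contains $\ell_\infty$ isometrically when $G$ is locally
compact and not SIN. Bouziad and Troallic \cite{BT04} studied the
nonseparability of this quotient for general groups. In the next result
both the group and the cardinal are unrestricted.

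\begin{theorem}\label{thm:quot}
Suppose that $G$ is not SIN and has a left uniformly discrete subset of
infinite cardinality $\kappa$. Then $\UL(G)/\UC(G)$ contains a linear
isometric copy of $\ell_\infty(\kappa)$.
\end{theorem}

Call a family of sets \emph{admissible} if its members are pairwise
disjoint and its union is left uniformly discrete.

\begin{lemma}\label{lem:split}
Under the hypotheses of Theorem~\ref{thm:quot}, there are $V_*\in\N$ and an
admissible family $(C_i)_{i<\kappa}$ such that
$UC_i\not\subseteq C_iV_*$ for all $U\in\N$ and $i<\kappa$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, some left uniformly discrete set $C$ is not
neutral. Choose a symmetric $V\in\N$ such that $C$ and the given set of
cardinality $\kappa$ are $V$-disjoint, and $UC\not\subseteq CV^5$ for all
$U\in\N$. Extend the given set to a maximal $V$-disjoint set $N$, and put
$\mu=|N|\geq\kappa$. Since $G=NV^2$, Lemma~\ref{lem:basic}(ii) shows that
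$N$ is not $V$-thin. We construct a family with $\mu$ members. Fix a
symmetric $W\in\N$ with $W^3\subseteq V$.

Suppose first that $W$ contains a left uniformly discrete set $D$ of
cardinality $\mu$. The family $(Cg)_{g\in D}$ is admissible, and
$UCg\subseteq CgW$ would give $UC\subseteq CV$. So this family works.
Suppose next that $G$ is not ASIN. By Corollary~\ref{cor:local}, $W$
contains a left uniformly discrete set $C'$ which is not neutral, and the
family $(nC')_{n\in N}$ works.

In the remaining case, choose a symmetric $O\in\N$ such that $O^2$ is thin
and $O^2\subseteq W$, $O^4\subseteq V$. We claim that for every
$F\subseteq G$ with $|F|<\mu$ there is $z\in G$ with $z,z^{-1}\notin FO^2$.
Each left translate of $O^2$ contains at most one point of $N$. If $\mu$ is
$\omega$ or a limit cardinal, take $M\subseteq N$ with $|F|<|M|<\mu$, then
$x'\in N\setminus MFO^2$, then $x\in M\setminus x'FO^2$, and put
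$z=x^{-1}x'$. If $\mu$ is a successor, note that for each $f\in F$ the set
$(N\cap O^2f^{-1})f$ is a left uniformly discrete subset of $W$, so it has
fewer than $\mu$ points. By regularity, some $z\in N$ lies outside
$FO^2\cup O^2F^{-1}$. This proves the claim.

Enumerate $\mu\times\mu\times N$ in order type $\mu$. At the step
$(i,j,n)$, let $F$ consist of the points chosen earlier, and apply the
claim to $F\cup n^{-1}F$. We obtain $y,z\notin FO^2$ with $yz=n$; put $y$
into $Y_i$ and $z$ into $Z_j$. The families $(Y_i)$ and $(Z_j)$ are
admissible, and $N\subseteq Y_iZ_j$ for all $i,j$. If some $Z_j$ is
$V$-thin, as witnessed by $U_0$, then no $Y_i$ is $U_0$-thin. In either
event there are $V_0\in\N$ and an admissible family $(P_i)_{i<\mu}$ with no
$V_0$-thin member.

The last step is the argument with Roelcke-discrete sets from
\cite[Lemma~3.3 and Proposition~3.5]{BT04}. Choose a symmetric
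$R\subseteq O$ in $\N$ with $R^5\subseteq V_0$. Let $C_i\subseteq P_i$ be
maximal such that the sets $RcR$, $c\in C_i$, are pairwise disjoint. Then
$P_i\subseteq R^2C_iR^2$. If $UC_i\subseteq C_iR$ for some $U\subseteq R$
in $\N$, disjointness forces $Uc\subseteq cR$ for all $c\in C_i$. As $R^2$
is thin, $R^2C_i$ is then $R$-thin, and so $P_i$ is $R^5$-thin. This is a
contradiction, and we may take $V_*=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Take the family from Lemma~\ref{lem:split}, and choose $d$ such that its
union is $10$-separated and $\Delta_{10}\subseteq V_*$. For
$J\subseteq\kappa$ put
\[
 \rho_J(x)=d\Bigl(x,\bigcup_{i\in J}C_i\Bigr),\qquad
 Z_J=\{x:\rho_J(x)\leq2\}.
\]
Call disjoint sets $J,J'$ \emph{linked} if $UZ_J\cap Z_{J'}\neq\varnothing$
for all $U\in\N$. Observe that $f\in\UL(G)$ has quotient norm at least $s$
if every $U\in\N$ contains some $u$ with $|f(ux)-f(x)|\geq2s$ for some $x$.
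As in Kupka's proof of Rosenthal's lemma \cite{Kup}, we divide $\kappa$
into $\kappa$ blocks of cardinality $\kappa$ and distinguish two cases.

Suppose that the $\xi$th block contains a linked pair $J_\xi,J'_\xi$ for
every $\xi<\kappa$. Put $h_J=\max\{0,\min\{1,3-\rho_J\}\}$ and, for
$a\in\ell_\infty(\kappa)$, put
$Ta=\sum_\xi a_\xi(h_{J_\xi}-h_{J'_\xi})$. The summands have disjoint
supports, so $Ta$ is $d$-Lipschitz and $\|Ta\|\leq\|a\|$. By the
observation, its quotient norm is $\|a\|$.

Otherwise some block $K$ contains no linked pair. For
$a\in\ell_\infty(K)$ put $Ta=2\sum_{i\in K}a_i\max\{0,1-\rho_{\{i\}}\}$.
Fix $i\in K$. For every small enough $U$ there are $u\in U$ and $c\in C_i$
with $uc\notin C_iV_*\cup Z_{K\setminus\{i\}}$. Then $Ta(c)=2a_i$ and
$Ta(uc)=0$, so the quotient norm is at least $\|a\|$. For the opposite
inequality, put $J=\{i\in K:a_i>0\}$, $S=\{\rho_J<1\}$ and
$S'=\{\rho_{K\setminus J}<1\}$. Since $J$ and $K\setminus J$ are not
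linked, $US\Delta_1\cap S'=\varnothing$ for some $U\in\N$. Thus $S$ and
$S'$ are far apart in the Roelcke uniformity, whose basic entourages are
$\{(x,y):y\in UxU\}$. Urysohn's lemma for uniform spaces gives
$g\in\UC(G)$ with $\|g\|\leq\|a\|$ which equals $\|a\|$ on $S$ and $-\|a\|$
on $S'$. Then $\|Ta-g\|\leq\|a\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $S$ be the group of finitely supported permutations of $\omega$. For a
finite partition $\cP$ of $\omega$, let $S_\cP$ be the subgroup preserving
each cell. Every $S_\cP$ is nontrivial.

\begin{proof}[Proof of \textup{(i)}]
Let $G=(\bigoplus_\omega\mathbb Z/2)\rtimes S$, where $S$ permutes the
basis vectors $a_n$. Any given element of $G$ commutes with $S_\cP$ once
$\cP$ has enough singleton cells. Hence the subgroups $S_\cP$ form a base
at $e$ for a Hausdorff group topology. The set $A=\{a_n:n\in\omega\}$ is
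symmetric, and $sa_n=a_{s(n)}s$ for $s\in S$. If $J\subseteq\omega$ is a
union of cells of $\cP$ and $C=\{a_n:n\in J\}$, then
$S_\cP C\subseteq CS_\cP$. So all subsets of $A$ are neutral. But
$a_n^{-1}sa_n\notin S$ whenever $s(n)\neq n$, so $A$ is not thin.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $I=\bigoplus_\omega\mathbb Z$ have basis $(\delta_n)$, and let
$K=I\rtimes S$ act on $I$ by affine maps. A \emph{node of level}
$j\in\mathbb Z$ is a finitely supported sequence $v=(v_i)_{i>j}$ in $I$.
The nodes form a tree, the children of $v$ being obtained by appending an
entry $v_j\in I$. Let $M$ be the group of level-preserving automorphisms
$g$ of this tree which act on the last entries of the children of each
node $v$ by a \emph{label} $g_v\in K$, with only finitely many nontrivial
labels. An element of $M$ is determined by its labels, and
$(gh)_v=g_{hv}h_v$. Put $G=M\rtimes\langle t\rangle$, where $t$ is the
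shift for which $g\mapsto t^{-1}gt$ moves all labels one level down. This
group is countable.

For $r\geq1$ put
\[
 J_r=\Bigl\{x\in I:\sum_n|x(n)|\leq r,\ \ x(n)\geq0\text{ for all }n\geq r\Bigr\}.
\]
An \emph{$r$-node} is a node of level at least $-r$ with all entries in
$J_r$. If $\{0\},\dots,\{r-1\}$ are cells of $\cP$, put
\[
 U(r,\cP)=\{g\in M:g_v\in S_\cP\text{ for every $r$-node }v\}.
\]
Since $S_\cP$ preserves $J_r$, the elements of $U(r,\cP)$ permute the
$r$-nodes, and $U(r,\cP)$ is a subgroup. These subgroups form a filter base
with trivial intersection, and the filter is invariant under conjugation
by $t^{\pm1}$. Given $g\in M$, choose $r'\geq r$ and a refinement $\cP'$ of
$\cP$ such that $g$ maps $r$-nodes to $r'$-nodes, $S_{\cP'}$ commutes with
the labels of $g$, and $U(r',\cP')$ fixes the nodes at which $g^{-1}$ has a
nontrivial label. Then $(g^{-1}ug)_v=u_{gv}\in S_\cP$ for all
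$u\in U(r',\cP')$ and all $r$-nodes $v$. We therefore obtain a Hausdorff
group topology on $G$.

Let $o$ be the zero node of level $0$. Let $a_n\in M$ have the translation
by $\delta_n$ at $o$ as its only nontrivial label, and put
$A_0=\{a_n:n\in\omega\}$. Suppose that $\cP'$ refines $\cP$, that
$u\in U(r+1,\cP')$, and that $s=u_o$. The element $a_{s(n)}^{-1}ua_n$ has
label $s$ at $o$ and label $u_{a_nv}$ at every other node $v$. As
$\delta_n+J_r\subseteq J_{r+1}$, it follows that
$ua_n\in a_{s(n)}U(r,\cP)$. As in (i), all subsets of $A_0$ are neutral.
Also $A_0$ is not thin, because the label of $a_n^{-1}ua_n$ at $o$ lies
outside $S$ when $s(n)\neq n$.

Put $b_n=t^{-1}a_nt$ and $B=\{b_n:n\in\omega\}$. The only nontrivial label
of $a_m^{-1}b_na_m$ is at the node of level $-1$ whose last entry is
$-\delta_m$ and whose other entries vanish. Hence, with $Q=U(r,\cP)$,
\[
 b_na_m\in a_mQ\qquad(m\geq r,\ n\in\omega).
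\]
Any $C\subseteq BA_0$ is thus a union $C'\cup C''$, where
$C'\subseteq\bigcup_{m<r}Ba_m$ and $C''Q=DQ$ for some $D\subseteq A_0$. The
sets $C'$ and $D$ are neutral by Lemma~\ref{lem:basic}(i), so
$UC\subseteq CQ$ for some $U\in\N$. Therefore all subsets of $BA_0$ are
neutral. The set $A=A_0t$ is not thin, and $A^2=tBA_0t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof is an induction on the cardinality of a left uniformly discrete
subset of $A$. The first lemma passes from $\lambda$ to $2^\lambda$.

\begin{lemma}\label{lem:label}
Let $B$ and $Y$ be left uniformly discrete, with $Y$ infinite and
$|B|\leq2^{|Y|}$. If $Y$ and $Y^{-1}$ are thin and every subset of $BY$ is
neutral, then $B$ is thin.
\end{lemma}

\begin{proof}
We may assume that $|B|\geq2$. Put $\lambda=|Y|$, and let $B$ be
$O$-disjoint. Since $Y^{-1}$ is thin, we can choose $d$ such that $Y$ is
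$2$-separated and $y\Delta_2y^{-1}\subseteq O$ for all $y\in Y$. Then
\begin{equation}\label{eq:latin}
 d(by,by')\geq2\quad(y\neq y'),\qquad d(by,b'y)\geq2\quad(b\neq b').
\end{equation}
Join $b,b'\in B$ by an edge if $d(by,b'y')<1$ for some $y,y'\in Y$. By
\eqref{eq:latin}, each triple $(b,y,y')$ gives at most one neighbour $b'$.
So every component has at most $\lambda$ points.

In each component $K$, enumerate in order type $\lambda$ all pairs $(b,b')$
of distinct points of $K$ together with all pairs
$(b,\xi)\in K\times\lambda$. For a pair $(b,b')$, choose $y\in Y$ and mark
$by$ and $b'y$. For a pair $(b,\xi)$, choose $y\in Y$ and mark $by$. Each
time we require the new points to be at distance at least $1$ from those
marked before. This is possible, since by \eqref{eq:latin} each earlier
point excludes at most two values of $y$. Let $Y_b$ be the set of the
$\lambda$ elements chosen for the pairs $(b,\xi)$. Points marked for
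different components are also at distance at least $1$.

We shall select a set $C$ of marked points and put
\[
 F_b(y)=\min\{1,d(by,C)\}\qquad(b\in B,\ y\in Y).
\]
If $by$ is marked, then $F_b(y)$ is $0$ for $by\in C$ and $1$ otherwise.
Moreover, $F_b$ depends only on the selections made in the component of
$b$. For every pair $(b,b')$, include its point $by$ in $C$ and exclude
$b'y$. This gives $\|F_b-F_{b'}\|_\infty=1$ within a component. The
restriction of $F_b$ to $Y_b$ can still be prescribed as any
$\{0,1\}$-valued function.

Treat the components in order type at most $2^\lambda$. When $K$ is
reached, fewer than $2^\lambda$ functions $F_{b'}$ have been determined.
For $b\in K$, each of them is at uniform distance less than $1/2$ on $Y_b$
from at most one $\{0,1\}$-valued function. We can therefore make the
selections so that
\begin{equation}\label{eq:labels}
 \|F_b-F_{b'}\|_\infty\geq1/2\qquad(b,b'\in B,\ b\neq b').
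\end{equation}

Fix $V\in\N$. As $Y$ is thin, there is $P\subseteq V$ in $\N$ with
$y^{-1}Py\subseteq\Delta_{1/8}$ for all $y\in Y$. The sets $C$ and $B$ are
neutral, the latter being a translate of a subset of $BY$. Choose a
symmetric $U\in\N$ with $UB\subseteq BP$ and $UC\subseteq C\Delta_{1/8}$.
Let $u\in U$. The second inclusion, applied to $u$ and $u^{-1}$, gives
$|d(uz,C)-d(z,C)|\leq1/8$ for all $z\in G$. If $ub\in b'P$, then
$d(uby,b'y)<1/8$ for all $y\in Y$, and so
$\|F_b-F_{b'}\|_\infty\leq1/4$. By \eqref{eq:labels}, $b'=b$. Thus
$Ub\subseteq bV$ for all $b\in B$.
\end{proof}

The next two lemmas deal with the cardinals which cannot be reached in this
way. In both we make the following assumption.
\begin{enumerate}[label=\textup{(H)}]
\item $\kappa$ is $\omega$ or an uncountable strong limit cardinal, $B$ is
a left uniformly discrete set of cardinality $\kappa$, and every subset of
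$B^{-1}B$ is neutral.
\end{enumerate}
Fix an increasing sequence of cardinals $2\leq\kappa_i<\kappa$,
$i<\cf\kappa$, with supremum $\kappa$. In the recursions of length
$\cf\kappa$ below, each step produces sets of cardinality less than
$\kappa$, so fewer than $\kappa$ points have been produced before any given
step.

For $Q\in\N$, a pair $(X,Y)$ of subsets of $B$ is a \emph{$Q$-rectangle} if
the sets $x^{-1}yQ$, $(x,y)\in X\times Y$, are pairwise disjoint. It has
\emph{size} $\lambda$ if $|X|=|Y|=\lambda$.

\begin{lemma}\label{lem:rect}
Assume \textup{(H)}. There is $Q\in\N$ for which $Q$-rectangles of every
size less than $\kappa$ exist.
\end{lemma}

\begin{proof}
Choose $d$ such that $B$ is $20$-separated. Every left translate of $B$ is
then $20$-separated. We may suppose that, for some $\lambda<\kappa$, there
is no $\Delta_{1/4}$-rectangle of size $\lambda$.

We claim that $B$ contains injective sequences $(x_\alpha)$ of every length
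less than $\kappa$ such that
\begin{equation}\label{eq:column}
 d(x_\beta^{-1}x_\alpha,x_\gamma^{-1}x_\alpha)<1
 \qquad(\alpha<\beta<\gamma).
\end{equation}
By Theorem~\ref{thm:ER}, there are injective sequences of every length less
than $\kappa$ on which this inequality holds for all triples or fails for
all triples. Suppose that it always fails on a sequence with more than
$\lambda+\lambda^3$ terms, and let $Y$ consist of the first $\lambda$
terms. For each $y\in Y$, the points $x^{-1}y$, with $x$ ranging over the
remaining terms, are at mutual distance at least $1$. Choose $\lambda$ of
the remaining terms $x$ successively, so that $x^{-1}Y$ is at distance at
least $1/2$ from the sets of this form chosen before. Each point of an
earlier set excludes at most $\lambda$ terms, so at most $\lambda^3$ terms
are excluded at any step. We obtain a $\Delta_{1/4}$-rectangle of size
$\lambda$, a contradiction. The claim follows.

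For $i<\cf\kappa$ we now construct $w_i\in B$ and sets
$X_i,Y_i\subseteq B$ of cardinality $\kappa_i$, with $X_i$ linearly
ordered. Writing
\[
 C_i=w_i^{-1}X_i,\qquad
 D_i=\{y^{-1}xw_i^{-1}x:x\in X_i,\ y\in Y_i\},
\]
we require the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d(z^{-1}x,w_i^{-1}x)<1$ if $x\in X_i$, and either $z\in Y_i$ or
$x<z\in X_i$.
\item $d(x^{-1}z,w_i^{-1}x)\geq4$ for all $x,z\in X_i$.
\item $d(C_i,C_j\cup D_j)\geq10$ for all $j<i$.
\item $d(D_i,C_j)<3$ for at most one $j<i$.
\end{enumerate}
At step $i$, take a sufficiently long sequence satisfying
\eqref{eq:column} and having a last term, which we call $w_i$. From the
other terms discard every $x$ for which $w_i^{-1}x$ is at distance less
than $10$ from a point of $\bigcup_{j<i}(C_j\cup D_j)$. Each such point
removes at most one term. Colour a pair $x<z$ of surviving terms by the
truth values of
\begin{equation}\label{eq:colours}
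 d(x^{-1}z,w_i^{-1}x)<4,\qquad d(z^{-1}x,w_i^{-1}z)<4,
\end{equation}
together with the index $j<i$, if there is one, for which
$d(z^{-1}xw_i^{-1}x,C_j)<3$. This index is unique by (c) at the earlier
steps. There are fewer than $\kappa$ colours, so Theorem~\ref{thm:ER} gives
a homogeneous set of order type $\kappa_i+\kappa_i$. Let $X_i$ be its first
half and $Y_i$ its second half.

Conditions (a), (c) and (d) hold by construction. The first inequality in
\eqref{eq:colours} holds for at most one $z$ when $x$ is fixed, and the
second for at most one $x$ when $z$ is fixed. So both are false on the
homogeneous set. This gives (b) for $x\neq z$, and for $x=z$ we have
$d(e,w_i^{-1}x)=d(w_i,x)\geq20$.

Colour the indices recursively with two colours, giving $i$ the colour
opposite to that of the index $j$ in (d) whenever this index exists. One
colour class $\Lambda$ is cofinal in $\cf\kappa$. By (c) and (d),
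\begin{equation}\label{eq:far}
 d(D_i,C_j)\geq3\qquad(i,j\in\Lambda,\ i\neq j).
\end{equation}
The set $C=\bigcup_{i\in\Lambda}C_i\subseteq B^{-1}B$ is neutral. Choose a
symmetric $Q\in\N$ with $Q^2\subseteq\Delta_1$ and
$Q^2C\subseteq C\Delta_1$. It remains to show that $(X_i,Y_i)$ is a
$Q$-rectangle for every $i\in\Lambda$.

Suppose that $x^{-1}yq=x'^{-1}y'$, where $q\in Q^2$, $x,x'\in X_i$ and
$y,y'\in Y_i$. If $x=x'$, then $d(y,y')<1$ and so $y=y'$. Otherwise we may
assume that $x<x'$. Put $c=w_i^{-1}x$, and choose $c'\in C$ with
$d(qc,c')<1$. By (a), $d(y'c,x)<1$ and $d(x'^{-1}x,c)<1$, whence
$d(x'^{-1}y'c,c)<2$. Since $x'^{-1}y'c=x^{-1}yqc$, we get
\begin{equation}\label{eq:three}
 d(c',y^{-1}xc)=d(x^{-1}yc',c)<3.
\end{equation}
Now $y^{-1}xc\in D_i$, so \eqref{eq:far} forces $c'\in C_i$. Write
$c'=w_i^{-1}z$ with $z\in X_i$. By (a), $d(yc',z)<1$, and then
\eqref{eq:three} gives $d(x^{-1}z,c)<4$. This contradicts (b).
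\end{proof}

\begin{lemma}\label{lem:rigid}
Assume \textup{(H)}. Then $B$ has a thin subset of cardinality $\kappa$.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:rect}, and choose $d$ such that
$\Delta_2\subseteq Q$ and $B$ is $2$-separated. Distinct pairs $(x,y)$ of a
$Q$-rectangle then give points $x^{-1}y$ at distance at least $2$. Call two
points \emph{close} if their distance is less than $1$.

We construct new sets $X_i,Y_i\subseteq B$ and
$T_i\subseteq X_i^{-1}Y_i$ for $i<\cf\kappa$. Subscripts ${<}i$ and
${\leq}i$ denote the corresponding unions. At step $i$, choose a cardinal
$\lambda_i<\kappa$ with $\lambda_i\geq\kappa_i$ and $\lambda_i>|Y_{<i}|$,
and take a $Q$-rectangle $(X^*,Y^*)$ of sufficiently large size. First
choose distinct points $y_{i\beta}\in Y^*\setminus Y_{<i}$,
$\beta<\lambda_i+\lambda_i$ (ordinal sum), forming a set $Y_i$ such that
\begin{equation}\label{eq:cols}
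 \text{no point of $X_{<i}^{-1}Y_i$ is close to a point of $T_{<i}$.}
\end{equation}
This condition excludes at most $|X_{<i}|\cdot|T_{<i}|$ points of $Y^*$.
Then choose distinct points $x_{i\alpha}\in X^*\setminus X_{<i}$,
$\alpha<\lambda_i$, forming a set $X_i$ such that
\begin{equation}\label{eq:rows}
 \text{no point of $X_i^{-1}Y_i$ is close to a point of
 $X_{<i}^{-1}Y_{\leq i}$.}
\end{equation}
Since $(X^*,Y^*)$ is a $Q$-rectangle, this excludes at most
$|X_{<i}|\cdot|Y_{\leq i}|$ points of $X^*$. Finally put
\[
 E(x_{i\alpha})=\{y_{i\beta}:\beta\leq\lambda_i+\alpha\},\qquad
 T_i=\{x^{-1}y:x\in X_i,\ y\in E(x)\}.
\]
Let $X$, $Y$ and $T$ be the unions over all $i$. Then $|X|=\kappa$, and we
shall show that $X$ is thin.

We first check that, for $x\in X_i$ and $y\in Y$,
\begin{equation}\label{eq:edges}
 \text{if $x^{-1}y$ is close to a point of $T$, then }
 y\in Y_{<i}\cup E(x).
\end{equation}
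Let $y\in Y_j$ with $j\geq i$, and let $x^{-1}y$ be close to a point of
$T_l$. By \eqref{eq:rows} at step $l$, we have $l\leq j$. If $j>i$, then
$l<j$ contradicts \eqref{eq:cols} and $l=j$ contradicts \eqref{eq:rows},
both at step $j$. Hence $j=i$, and \eqref{eq:rows} at step $i$ rules out
$l<i$. So $l=i$, and $y\in E(x)$ because $(X_i,Y_i)$ is a $Q$-rectangle.

Fix $V\in\N$. The set $T\subseteq B^{-1}B$ is neutral, and so are $X$ and
$Y$, which are translates of subsets of $B^{-1}B$. Choose symmetric
$P,U\in\N$ with
\[
 P\subseteq V\cap\Delta_{1/2},\qquad PT\subseteq T\Delta_{1/2},\qquad
 UX\subseteq XP,\qquad UY\subseteq YP.
\]
Let $u\in U$. As in \cite{PXY1}, the relations $ux\in\varphi(x)P$ and
$uy\in\psi(y)P$ define permutations $\varphi$ of $X$ and $\psi$ of $Y$.
Indeed, $B$ is $P$-disjoint, and $ux\in x'P$ is equivalent to
$u^{-1}x'\in xP$. The inverse permutations are those induced by $u^{-1}$.

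Let $x\in X_i$ and $\varphi(x)\in X_j$. For $y\in E(x)$ we have
\[
 \varphi(x)^{-1}\psi(y)\in Px^{-1}yP\subseteq PTP\subseteq T\Delta_1.
\]
By \eqref{eq:edges},
\begin{equation}\label{eq:image}
 \psi(E(x))\subseteq Y_{<j}\cup E(\varphi(x))\subseteq Y_{\leq j}.
\end{equation}
Since $|E(x)|\geq\lambda_i>|Y_{<i}|$, it follows that $j\geq i$. The same
reasoning for $u^{-1}$ gives $j=i$. Thus $\varphi$ preserves every $X_i$.

The sets $E(x)$, $x\in X_i$, cover $Y_i$, so \eqref{eq:image} yields
$\psi(Y_i)\subseteq Y_{\leq i}$ for every $i$. The same is true of
$\psi^{-1}$, and therefore $\psi(Y_i)=Y_i$. Now \eqref{eq:image}, for $u$
and for $u^{-1}$, gives $\psi(E(x))=E(\varphi(x))$. The sets
$E(x_{i\alpha})$ increase strictly with $\alpha$. Hence $\varphi$ induces
an order automorphism of the ordinal $\lambda_i$, which must be the
identity. We conclude that $Ux\subseteq xV$ for all $x\in X$.
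\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A$ is thin, then so is $A^2$, and (ii) follows. Assume (ii), and let
$\varnothing\neq C\subseteq A^2$ and $V\in\N$. Choose $d$ with
$\Delta_1\subseteq V$. Applying (ii) to $f=\min\{1,d(\cdot,C)\}$ gives
$U\in\N$ with $UC\subseteq CV$. This proves (iii).

Assume (iii). By Lemma~\ref{lem:basic}(iii), every subset of $A^2$ is
neutral, and it suffices to prove that every left uniformly discrete
$B\subseteq A$ is thin. We use induction on $\kappa=|B|$, the finite case
being clear. Let $\kappa$ be infinite. By the induction hypothesis and
Lemma~\ref{lem:basic}(iii),
\begin{equation}\label{eq:IH}
 \begin{gathered}
 \text{a subset of $A$ is thin if it contains no}\\
 \text{left uniformly discrete set of cardinality $\kappa$.}
 \end{gathered}
\end{equation}
We shall find an infinite $Y\subseteq B$ such that $\kappa\leq2^{|Y|}$ and
both $Y$ and $Y^{-1}$ are thin. Since $BY\subseteq A^2$,
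Lemma~\ref{lem:label} will then show that $B$ is thin.

If $\kappa\leq2^\lambda$ for some infinite $\lambda<\kappa$, take any
$Y\subseteq B$ of cardinality $\lambda$. Both $Y$ and $Y^{-1}$ lie in $A$,
so they are thin by \eqref{eq:IH}.

Otherwise $\kappa$ is $\omega$ or an uncountable strong limit cardinal. As
$A^{-1}A=A^2$, every left uniformly discrete subset of $A$ of cardinality
$\kappa$ satisfies (H). Lemma~\ref{lem:rigid} gives a thin set
$X\subseteq B$ with $|X|=\kappa$. If $X^{-1}$ contains no left uniformly
discrete set of cardinality $\kappa$, it is thin by \eqref{eq:IH}, and we
take $Y=X$. If it contains one, a second application of
Lemma~\ref{lem:rigid} gives a thin set $Z\subseteq X^{-1}$ with
$|Z|=\kappa$, and we take $Y=Z^{-1}\subseteq X$. This completes the
induction.
\end{proof}

\end{document}
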